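\documentclass[onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\KN}{\mathrm{KN}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\psum}[1]{\sideset{}{'}\sum_{#1}}

\begin{document}
\title{All tree amplitudes of the haunted field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\alpha'$-exact field equations of the bosonic chiral string (the Hohm-Siegel-Zwiebach model) have been matched to worldsheet amplitudes at three points and in selected four-point cases. We solve them to all orders in the multiparticle expansion and prove that the match holds at every multiplicity, for arbitrary massless and massive external states. The solution is a quadratic recursion on a finite-dimensional space, whose diagrams are the contributions of the corners of moduli space. We prove the same theorem for the Neveu-Schwarz sector of the heterotic chiral string, with gravity, gauge fields and any number of massive states. A lattice extension of the recursion gives the Parke-Taylor expansion of conventional bosonic string correlators at arbitrary mass levels.
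\end{abstract}
\maketitle

\section{Overview}

A string model describes spacetime dynamics in two ways. Consistency of the worldsheet imposes field equations on the background, and correlators integrated over moduli space give an S-matrix. For conventional strings the field equations are known only order by order in $\alpha'$. Chiral strings have a finite spectrum, so for them one can ask for an exact comparison.

The bosonic model is due to Hohm, Siegel and Zwiebach (HSZ) \cite{HSZ}. Its amplitudes are given by a Kawai-Lewellen-Tye (KLT) formula with the sign of $\alpha'$ reversed in one sector \cite{HSY,Jus}, or equivalently by intersection numbers of twisted forms \cite{Miz1,Miz2}. For the heterotic model, Guillen, Johansson, Jusinskas and Schlotterer proposed part of a Lagrangian and used it for amplitudes with one massive leg \cite{GJJS}. They left out the gravitational couplings and the interactions of several massive states.

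Carabine and Jusinskas then wrote the exact bosonic equations in terms of the metric, two-form and dilaton \cite{CJ}. They compared the resulting amplitudes with the worldsheet for all three-point and some four-point processes. Assuming agreement in general, they suggested using the field theory to compute conventional string correlators with massless and first-level states. Three-point amplitudes of the HSZ action had been computed in \cite{NZ}. On the geometric side, Mizera expanded intersection numbers of logarithmic forms in trivalent graphs \cite{Miz2}. The chiral string needs poles of higher order. For these there are computational methods \cite{Miz2,CFGMM}, but to our knowledge no proof that they reproduce the field equations.

Here we give that proof, for every number of legs and every choice of external states. Along the way we construct the full multiparticle solution of the field equations and show that it is unique up to gauge transformations. We extend both results to the heterotic chiral string, and we obtain a finite recursion for conventional bosonic string correlators at all mass levels. We also find that the equations of \cite{CJ} do have massive scalar solutions, as the analysis of \cite{HNZ} suggests, and we show that these decouple.

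Two ingredients are borrowed. One is the first-order deformation of a stress tensor by a $(1,1)$ primary \cite{EO,CNW}, with its superconformal version \cite{Gia}. The other is the regularization of twisted forms by cutoff functions \cite{CM,Miz2}. We rederive both in the form needed. The new step is to order the external legs and use this ordering on both sides: to iterate the deformation, and to choose compatible coordinates on the boundary of moduli space.

\section{Bosonic chiral strings}
\label{sec:bos}

The matter sector is the free system $P_m(z)X^n(w)\sim-\delta^n_m/(z-w)$ in $26$ dimensions. We write $a_{(j)}b$ for the coefficient of $z^{-j-1}$ in $a(z)b(0)$, and $[a_\lambda b]=\sum_{j\geq0}\lambda^j a_{(j)}b/j!$. These products are skew-symmetric \cite{Kac},
\begin{equation}
[b_\lambda a]=\mp[a_{-\lambda-\partial}\,b],\label{skew}
\end{equation}
with the lower sign when both operators are fermionic. For bosons, $a_{(1)}b-b_{(1)}a$ is therefore a total derivative.

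The currents $P_\pm=P\pm\partial X/\alpha'$ define two commuting Virasoro generators,
\begin{equation}
T_\pm=\mp\tfrac{\alpha'}{4}P_\pm\cdot P_\pm,\qquad T=T_++T_-=-P\cdot\partial X .
\end{equation}
The space $V_k$ of operators with momentum $k$ is a tensor product of two Fock spaces, with levels $\ell_\pm$. On it,
\begin{equation}
L_0^\pm=\ell_\pm\pm\sigma(k),\qquad \sigma(k)=\tfrac{\alpha'}{4}k^2,\qquad L_{-1}^++L_{-1}^-=\partial .
\end{equation}
We call $\ell_++\ell_-$ the weight.

A background is a pair of weight two operators $\cT_\pm$ and a function $D(X)$ satisfying
\begin{equation}
\cT_++\cT_-=T+\partial^2D,\qquad
[\cT_{\pm\,\lambda}\cT_\pm]=(\partial+2\lambda)\cT_\pm+\tfrac{26}{12}\lambda^3,\qquad
[\cT_{+\,\lambda}\cT_-]=0 .\label{FE}
\end{equation}
These are the field equations. The $\cT_\pm$ are the matter parts of the operators $(T\pm\alpha'\mathcal H)/2$ of \cite{CJ}, and the metric, two-form and dilaton equations of that paper are obtained from \eqref{FE} by eliminating auxiliary components. HSZ impose the same algebra. We work with \eqref{FE} throughout and do not repeat the elimination.

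Diffeomorphisms and two-form gauge transformations act as automorphisms $\exp\xi_{(0)}$, with $\xi$ of weight one. By \eqref{skew},
\begin{equation}
\xi_{(0)}T_\pm=-L_{-1}^\pm\xi+\partial L_0^\pm\xi-\tfrac12\partial^2L_1^\pm\xi,\qquad
\xi_{(0)}T=-\tfrac12\partial^2(L_1^++L_1^-)\xi .\label{gauge}
\end{equation}

\emph{Field theory amplitudes.} Let $N\geq3$ and $n=N-1$. The incoming states $U_1,\dots,U_n$ are primaries with $L_0^\pm=1$ and momenta $k_i$. Levels $(1,1)$ are massless, while levels $(2,0)$ and $(0,2)$ have $m^2=\pm4/\alpha'$. The last state enters through its conjugate, a functional with
\begin{equation}
\langle U_N|(L_0^\pm-1)=0,\qquad\langle U_N|L_{-j}^\pm=0\quad(j>0).
\end{equation}
In particular, it annihilates total derivatives.

A word is a nonempty subset $I$ of $F=\{1,\dots,n\}$. We set $k_I=\sum_{i\in I}k_i$, $\sigma_I=\sigma(k_I)$ and $\epsilon_I=\prod_{i\in I}\epsilon_i$, where the $\epsilon_i$ commute and $\epsilon_i^2=0$. We take generic kinematics,
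\begin{equation}
\sigma_I\notin\mathbb Z\qquad\text{for }2\leq|I|\leq n-1 .\label{generic}
\end{equation}
A primed sum $\sum'_I$ runs over the splittings of $I$ into disjoint words $J$ and $K$ such that \emph{$K$ contains the smallest label of $I$}.

A perturbiner \cite{RS} is an expansion
\begin{equation}
\cT_\pm=T_\pm+\sum_I\epsilon_I\theta_I^\pm,\qquad\theta_I^\pm\in V_{k_I},
\end{equation}
which solves \eqref{FE} modulo $\epsilon_F$ and has $\theta_i^\pm=\pm U_i$ up to gauge transformations. No gauge is prescribed. The amplitude is the last source term, contracted with the last state:
\begin{equation}
\cA_N=\tfrac12\big\langle U_N\big|\cT_{+(1)}\cT_+-2\cT_+\big\rangle\Big|_{\epsilon_F}
=\psum{F}\big\langle U_N\big|\theta^+_{J(1)}\theta^+_K\big\rangle .\label{amp}
\end{equation}
The top current $\theta^+_F$ drops out because it enters as $2(L_0^+-1)\theta_F^++\partial(\cdots)$. The amplitude is gauge invariant: the operator $\cT_{+(1)}\cT_+-2\cT_+$ is proportional to $\epsilon_F$, so any automorphism $1+O(\epsilon)$ leaves it fixed.

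This is the usual perturbiner prescription. To see it, move $k_F$ off shell, keeping the last polarization transverse, and impose the equations at order $\epsilon_F$ as well. Then
\begin{equation}
\tfrac{\alpha'}{4}(k_F^2+m_N^2)\,\langle U_N|\theta_F^+\rangle=-\cA_N .
\end{equation}
Now $\theta_F^+$ is linear in the top currents of the metric, two-form and dilaton, up to terms built from shorter words. Those terms have no pole in $k_F^2$. Thus \eqref{amp} measures the residue of the top currents along the last polarization, and it coincides with the amplitudes of \cite{CJ} up to constant normalizations.

\emph{String amplitudes.} By linearity we may take $U_i=U_i^+\otimes U_i^-$. Vertex operators factorize as $Y(a,z)=Y_+(a^+,z)\otimes Y_-(a^-,z)$. Here $Y_+$ is a chiral half of the conventional string, and $Y_-$ is the same with $\alpha'\to-\alpha'$. With $z_N=\infty$, the chiral correlators are
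\begin{equation}
C_\pm=\langle U_N^\pm|Y_\pm(U_n^\pm,z_n)\cdots Y_\pm(U_1^\pm,z_1)|0\rangle
=\KN^{\pm1}\times(\text{rational}),\qquad
\KN=\prod_{i<j}(z_j-z_i)^{\alpha'k_i\cdot k_j/2}.\label{corr}
\end{equation}
They are translation invariant and homogeneous of degree $1-n$. Dividing by the affine group gives multivalued top forms $\varphi_\pm=C_\pm\,d^nz/\mathrm{vol(Aff)}$ on $M=\mathcal M_{0,N}$, of dimension $r=N-3$.

The chiral string amplitude, that is, the sign-reversed KLT formula, is the intersection number \cite{HSY,Miz1,Miz2}
\begin{equation}
\langle\varphi_+|\varphi_-\rangle=\frac{(-1)^{r(r-1)/2}}{(2\pi i)^r}\int_M\varphi_+^c\wedge\varphi_- .\label{int}
\end{equation}
Here $\varphi_+^c$ is a compactly supported form in the twisted cohomology class of $\varphi_+$. Under \eqref{generic} the result does not depend on its choice \cite{CM,AK}.

Our main result is the following. \emph{For every $N\geq3$ and all external states, a perturbiner exists, it is unique up to gauge transformations modulo $\epsilon_F$, and}
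\begin{equation}
\boxed{\;\cA_N=(-1)^{N-3}\,\langle\varphi_+|\varphi_-\rangle\;}\label{main}
\end{equation}
The next two sections prove it.

\section{Multiparticle Backgrounds}
\label{sec:multi}

\emph{Adding one wave.} Consider any solution with $D=0$, and denote its generators and their modes by hats. Let $U$ be a $(1,1)$ primary of this solution. Since $\hat L_{-1}^++\hat L_{-1}^-=\partial$, equation \eqref{skew} gives
\begin{equation}
[\hat T_{\pm\,\lambda}U]=(\hat L_{-1}^\pm+\lambda)U,\qquad
[U_\lambda\hat T_\pm]=(\hat L_{-1}^\mp+\lambda)U .\label{canon}
\end{equation}
The sum of these is $(\partial+2\lambda)U$, and $[U_\lambda\hat T_-]=[\hat T_{+\,\lambda}U]$. Hence $\hat T_\pm\pm\epsilon U$ is again a solution when $\epsilon^2=0$. This is the canonical deformation of \cite{EO,CNW}.

\emph{Existence.} Define weight two operators by $W_i=U_i$ and
\begin{equation}
W_I=-\frac{1}{L_0^+-1}\psum{I}W_{J(1)}W_K,\qquad2\leq|I|\leq n-1 .\label{rec}
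\end{equation}
The inverse exists by \eqref{generic}. We claim that
\begin{equation}
\cT_\pm=T_\pm\pm\sum_{I\neq F}\epsilon_IW_I\label{sol}
\end{equation}
is a perturbiner.

We add the waves in the order $i=n,n-1,\dots,1$. Suppose that the words with all labels greater than $i$ already give a solution $\hat T_\pm$, and put
\begin{equation}
\hat U=\sum_{\min I=i,\;I\neq F}\epsilon_{I\setminus i}\,W_I .
\end{equation}
When $i=1$, the following statements hold modulo $\epsilon_2\cdots\epsilon_n$. The recursion \eqref{rec} says precisely that $\hat L_0^+\hat U=\hat U$. Because $\hat U$ has weight two, also $\hat L_0^-\hat U=\hat U$.

For $j>0$, the operator $\hat L_j^\pm\hat U$ then satisfies an eigenvalue equation for $\hat L_0^+$ with an integer eigenvalue. Its $\epsilon$-independent term vanishes, since $U_i$ is primary. A nonzero term of lowest order in $\epsilon$ would be an eigenvector of $L_0^+$ in some $V_{k_I}$, $2\leq|I|\leq n-1$, with an integer eigenvalue. This contradicts \eqref{generic}. So $\hat U$ is a $(1,1)$ primary, and $\hat T_\pm\pm\epsilon_i\hat U$ is a solution. This completes the induction.

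\emph{Uniqueness.} We first show that a linearized solution with $\sigma(k)\notin\mathbb Z$ is pure gauge. Since $k\neq0$, we can remove $D$ by \eqref{gauge} with $\xi=\xi^mP_me^{ik\cdot X}$. Then $\delta\cT_\pm=\pm W$. Linearizing the products $\cT_{+(3)}\cT_+$, $T_{(2)}\cT_+$ and $\cT_{+(1)}\cT_+$ gives
\begin{equation}
L_2^+W=0,\qquad(L_1^++L_1^-)W=0,\qquad2(L_0^+-1)W=\partial\zeta,\label{lin}
\end{equation}
where $\zeta=L_1^+W$ has weight one. Applying $L_2^+$ to the last equation gives $3L_1^+\zeta=0$. The second equation then gives $L_1^-\zeta=-L_1^+\zeta=0$. Set
\begin{equation}
\xi=\big[2L_0^+(L_0^+-1)\big]^{-1}\zeta .
\end{equation}
The operators $L_1^\pm$ annihilate each $L_0^+$ eigencomponent of $\zeta$, so they annihilate $\xi$. From \eqref{gauge} we get $\xi_{(0)}T=0$ and
\begin{equation}
\xi_{(0)}T_+=L_{-1}^+(L_0^+-1)\xi+L_{-1}^-L_0^+\xi .
\end{equation}
Acting with $2(L_0^+-1)$ on the right-hand side gives $\partial\zeta$. Comparison with \eqref{lin} shows that $W=\xi_{(0)}T_+$.

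Now take two perturbiners with the same external states. They can be made to agree on one-letter words. If they agree on all words shorter than $p$, with $2\leq p\leq n-1$, their difference on each word of length $p$ solves the linearized equations. It can therefore be gauged away without changing the shorter words. By induction, every perturbiner is gauge equivalent to \eqref{sol} modulo $\epsilon_F$.

\emph{Diagrams.} We may now evaluate \eqref{amp} on \eqref{sol}. Let $\gamma$ be a rooted binary tree with leaves $1,\dots,n$, and label each vertex by the word of leaves below it. Call the children of a vertex $I$ by $J$ and $K$, with $\min I\in K$. Define
\begin{equation}
R_i=U_i,\qquad R_I=(L_0^+-1)^{-1}R_{J(1)}R_K\quad(I\neq F),\qquad R^\gamma_F=R_{J(1)}R_K .\label{rules}
\end{equation}
Each tree has $r$ propagators, so
\begin{equation}
\cA_N=(-1)^r\sum_\gamma\langle U_N|R_F^\gamma\rangle .\label{trees}
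\end{equation}
At weight two the propagator has eigenvalues $1/(\sigma_I-1)$, $1/\sigma_I$ and $1/(\sigma_I+1)$. They correspond to the three factors of the six-derivative kinetic operator of \cite{CJ}. In the present variables no vertex beyond the cubic one is needed.

\section{Fields from Moduli Space}
\label{sec:moduli}

\emph{Coordinates.} The boundary of the Deligne-Mumford compactification $\overline M$ consists of divisors $\Delta_I$, $2\leq|I|\leq n-1$, on which the punctures in $I$ collide. A set of divisors has a common point exactly when its words are pairwise nested or disjoint. The maximal such sets have $r$ elements. Each meets in a single point, a corner, and corresponds to a tree $\gamma$.

For a vertex $I$ of $\gamma$ with children $J,K$ and parent $p(I)$, define
\begin{equation}
y_I=z_{\min J}-z_{\min K},\qquad x_I=y_I/y_{p(I)}\quad(I\neq F).
\end{equation}
If $I$ is the smallest vertex containing $i$ and $j$, then $(z_j-z_i)/y_I$ is a polynomial in the $x$'s with constant term $\pm1$. The region where none of these polynomials vanishes is a chart of $\overline M$, in which $\Delta_I=\{x_I=0\}$. These are the standard nested-set charts \cite{DP}. They cover $\overline M$, since a boundary point lies in the chart of any binary tree that refines its degeneration.

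Consider the globally defined vector field
\begin{equation}
v_I=\sum_{i\in I}(z_i-z_{\min I})\frac{\partial}{\partial z_i}.
\end{equation}
In a tree containing $I$, it rescales $y_{I'}$ for every vertex $I'\subseteq I$. It fixes every other $y_{I'}$, because each of the two punctures defining $y_{I'}$ either lies outside $I$ or is $z_{\min I}$. Therefore
\begin{equation}
v_I=x_I\,\partial/\partial x_I\qquad\text{in every chart containing }\Delta_I .\label{euler}
\end{equation}
This is the purpose of the ordering. The $v_I$ are regular along the whole of $\Delta_I$, and they commute wherever their divisors meet.

\emph{Regularization.} Consider meromorphic forms with the monodromy of $\varphi_+$ and poles only on the boundary. Near $\Delta_I$, their coefficients in the basis $d\log x$ are series in $x_I^{\sigma_I+j}$, with $j\in\mathbb Z$ bounded below. The Lie derivative $\mathcal L_{v_I}$ multiplies each term by $\sigma_I+j$. By \eqref{generic} it has a unique inverse, which preserves convergence. Uniqueness makes the inverses in different charts agree. Hence $h_I=\iota_{v_I}\mathcal L_{v_I}^{-1}$ is defined near all of $\Delta_I$, and
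\begin{equation}
dh_I+h_Id=1,\qquad h_Ih_{I'}+h_{I'}h_I=0
\end{equation}
wherever these operators are defined.

Choose smooth functions $\chi_I$ on $\overline M$ that equal one near $\Delta_I$ and depend only on $|x_I|$ near each corner on $\Delta_I$. Take their supports so small that several of them overlap only near the intersection of their divisors, where the corresponding product of $h$'s on $\varphi_+$ is defined. Put
\begin{equation}
\varphi_+^c=\prod_I\big(1-\chi_I-d\chi_I\,h_I\big)\,\varphi_+ .\label{reg}
\end{equation}
Here the $h$'s act only on $\varphi_+$. They commute with the $\chi$'s and anticommute with the $d\chi$'s. Every $h_I$ comes with a factor supported near $\Delta_I$, so \eqref{reg} is a smooth twisted form on $M$.

The factors in \eqref{reg} commute, and the one labelled by $I$ vanishes near $\Delta_I$. Thus $\varphi_+^c$ has compact support. Each factor also equals $1-\{d,\chi_Ih_I\}$. Since $d\varphi_+=0$, the form $\varphi^c_+$ is cohomologous to $\varphi_+$.

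Because $\varphi_-$ is a holomorphic top form, only the terms of \eqref{reg} with $r$ factors of $d\chi$ contribute to \eqref{int}. There is one for each tree $\gamma$, supported near its corner, where all other $\chi$'s vanish. Write $\varphi_\pm=f^\gamma_\pm\bigwedge_Id\log x_I$ there. The term in question is
\begin{equation}
(-1)^r\Big[\prod_I(x_I\partial_{x_I})^{-1}f_+^\gamma\Big]\bigwedge_Id\chi_I .
\end{equation}
The product of the bracket with $f_-^\gamma$ is a single-valued Laurent series. For each variable,
$\int d\chi\wedge x^j\,d\log x=-2\pi i\,\delta_{j0}$.
Reordering the differentials gives the sign $(-1)^{r(r-1)/2}$, and we obtain
\begin{equation}
\langle\varphi_+|\varphi_-\rangle=\sum_\gamma\mathrm{CT}\Big[f_-^\gamma\prod_{I\in\gamma,\,I\neq F}(x_I\partial_{x_I})^{-1}f_+^\gamma\Big],\label{loc}
\end{equation}
where CT denotes the constant term. The formula holds for poles of any order.

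\emph{Corners are diagrams.} The $y_I$ are related to the differences $z_i-z_1$ by a unimodular transformation. Hence $f_\pm^\gamma=C_\pm\prod_{I\in\gamma}y_I$, with the root included in the product, up to a sign common to both sectors. Near the corner, $C_\pm$ is given by the nested operator product expansion along $\gamma$. So if
\begin{equation}
\Phi_i^\pm=U_i^\pm,\qquad\Phi_I^\pm=y_I\,Y_\pm(\Phi_J^\pm,y_I)\,\Phi_K^\pm,
\end{equation}
then $f_\pm^\gamma=\langle U_N^\pm|\Phi_F^\pm\rangle$. The constant phases from the choice of branches cancel between the two sectors.

Scale covariance of vertex operators reads
\begin{equation}
L_0\,Y(a,y)b=y\partial_yY(a,y)b+Y(L_0a,y)b+Y(a,y)L_0b .
\end{equation}
Together with $(L_0^+-1)U_i^+=0$, it gives by induction
\begin{equation}
(L_0^+-1)\Phi_I^+=\sum_{I'\subseteq I}y_{I'}\partial_{y_{I'}}\Phi_I^+=v_I\Phi_I^+ .\label{scale}
\end{equation}
The rest of the tree depends only on variables fixed by $v_I$. By \eqref{euler}, the operator $(x_I\partial_{x_I})^{-1}$ therefore inserts $(L_0^+-1)^{-1}$ on the edge leaving $I$.

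Multiplication by $f_-^\gamma$ joins the two sectors, and each vertex becomes $y_I^2\,Y(\,\cdot\,,y_I)\,\cdot\,$. The result is homogeneous of degree zero in the $y$'s. Its constant term in the $x$'s is thus its constant term in all the $y$'s. At each vertex this selects the coefficient of $y_I^{-2}$ in $Y$, which is the product $a_{(1)}b$.

These are exactly the rules \eqref{rules}. The corner $\gamma$ contributes $\langle U_N|R_F^\gamma\rangle$ to \eqref{loc}, and comparison with \eqref{trees} proves \eqref{main}.

\emph{An example.} Take four massless states with polarizations orthogonal to all momenta. In each sector, let only the contractions $(12)$ and $(34)$ be nonzero, normalized so that $C_\pm=\KN^{\pm1}(z_2-z_1)^{-2}$. Put $s=\sigma_{12}$ and $t=\sigma_{23}$. Only the $(12)$ corner contributes, with $f_\pm=x^{\pm s-1}(1-x)^{\pm t}$. Its three intermediate levels give
\begin{equation}
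-\cA_4=\frac{t(t+1)}{2(s-1)}-\frac{t^2}{s}+\frac{t(t-1)}{2(s+1)}=\frac{t(s+t)}{s(s^2-1)} .
\end{equation}
As an independent check, integration by parts reduces $\varphi_\pm$ to $t/(s\mp1)$ times $x^{\pm s-1}(1-x)^{\pm t-1}dx$. These two forms have intersection number $1/s+1/t$, which gives the same answer.

\section{Heterotic chiral strings}

We now take ten dimensions. We add fermions $\psi^a$ to the plus sector and a current algebra $j_A$ with central charge $16$ to the minus sector. The flat supercurrent $G\propto\psi\cdot P_+$ is normalized by $G_{(0)}G=2T_+$.

A background is a function $D$ together with a general fermionic operator of weight $3/2$,
\begin{equation}
\cG=\psi^a\big(E_a^mP_m+\tilde E_{am}\partial X^m+A_a^Aj_A\big)+\omega_{abc}\psi^a\psi^b\psi^c+\kappa_a\partial\psi^a .
\end{equation}
Set $\cT_+=\frac12\cG_{(0)}\cG$ and $\cT_-=T+\partial^2D-\cT_+$. The field equations require that $(\cG,\cT_+)$ generate the $\mathcal N=1$ superconformal algebra with $c=15$, and that $\cT_-$ be a Virasoro generator with $c=26$ commuting with them. As in the bosonic case, this makes the BRST charge nilpotent. All operator products terminate, so these conditions form a finite system of polynomial differential equations, exact in $\alpha'$.

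The external states $U_i$ are fermionic superprimaries with $(L_0^+,L_0^-)=(\frac12,1)$. Levels $(\frac12,1)$ contain the graviton, two-form, dilaton and gluons. Levels $(\frac32,0)$ contain the massive spin two field and three-form. The conjugate $\langle U_N|$ has the same weights and annihilates the images of all negative modes. Perturbiners are defined as before, now with $\cG=G+\sum_i\epsilon_iU_i+\cdots$ up to gauge transformations.

\emph{Existence.} Let $U$ be such a superprimary of a solution with $D=0$, and let $W=\hat G_{-1/2}U$. Then $W$ is a $(1,1)$ primary. The superconformal algebra and \eqref{skew} give
\begin{equation}
[\hat G_\lambda U]=[U_\lambda\hat G]=W,\qquad
[\hat G_\lambda W]=(\hat L_{-1}^++\lambda)U,\qquad
[W_\lambda\hat G]=(\hat L_{-1}^-+\lambda)U .
\end{equation}
Under $\delta\cG=U$ and $\delta\cT_\pm=\pm W$, the brackets $[\cG_\lambda\cG]$, $[\cT_{+\,\lambda}\cG]$ and $[\cT_{-\,\lambda}\cG]$ therefore change by $2W$, $(\partial+\frac32\lambda)U$ and $0$. With \eqref{canon}, this shows that the deformation preserves the algebra.

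Define $W_i=G_{-1/2}U_i$ and, for $2\leq|I|\leq n-1$,
\begin{equation}
U_I=-\frac{1}{L_0^+-\frac12}\psum{I}W_{J(1)}U_K,\qquad
W_I=G_{-1/2}U_I+\psum{I}U_{J(0)}U_K .\label{hetrec}
\end{equation}
Form $\hat U$ from the $U_I$ as in Section~\ref{sec:multi}. The first equation says that $\hat L_0^+\hat U=\frac12\hat U$. The eigenvalues of $L_0^+$ lie in $\sigma_I+\mathbb Z$ on bosonic operators and in $\sigma_I+\frac12+\mathbb Z$ on fermionic ones. The lowest-order argument therefore shows again that all positive modes annihilate $\hat U$.

The second equation builds $\hat W=\hat G_{-1/2}\hat U$. By induction on $i$, the operator $\cG=G+\sum_{I\neq F}\epsilon_IU_I$ is a perturbiner, with $\cT_\pm$ given by \eqref{sol}. Since $\hat L_0^+\hat W=\hat W$, the $W_I$ also obey the bosonic recursion \eqref{rec}.

\emph{Uniqueness.} For a linearized solution with $\sigma(k)\notin\mathbb Z$, the argument following \eqref{lin} applies unchanged and gauges $\delta\cT_\pm$ to zero. The equation $\cT_{+(1)}\cG=\frac32\cG$ then gives $(L_0^+-\frac32)\delta\cG=0$, so $\delta\cG=0$. The induction on word length is the same.

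\emph{Amplitudes.} Let $\mathcal E=\cT_{+(1)}\cG-\frac32\cG$, and define $\cA_N^{\rm het}$ as the coefficient of $\epsilon_F$ in $\frac13\langle U_N|\mathcal E\rangle$. It is gauge invariant for the same reason as \eqref{amp}. For an arbitrary variation $\delta\cG=U$ around a solution, \eqref{skew} gives
\begin{align}
\delta\cT_+&=\hat G_{-1/2}U-\tfrac12\partial\hat G_{1/2}U+\tfrac14\partial^2\hat G_{3/2}U,\\
\delta\mathcal E&=3(\hat L_0^+-\tfrac12)U-\tfrac32\hat G_{-1/2}\hat G_{1/2}U+\partial(\cdots).\label{dE}
\end{align}
In flat space, \eqref{dE} shows that the top current drops out of $\cA_N^{\rm het}$.

Next apply \eqref{dE} to the background of the waves $2,\dots,n$, with $U=\hat U$. The operator $\hat G_{1/2}\hat U$ is proportional to $\epsilon_2\cdots\epsilon_n$. On it $\hat G_{-1/2}$ acts as $G_{-1/2}$, whose image is annihilated by $\langle U_N|$. This leaves
\begin{equation}
\cA_N^{\rm het}=\psum{F}\langle U_N|W_{J(1)}U_K\rangle .
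\end{equation}
This is the tree sum \eqref{trees} with leaves $U_1,W_2,\dots,W_n$, except that edges whose word contains $1$ carry $(L_0^+-\frac12)^{-1}$.

The heterotic integrand, with legs $1$ and $N$ in picture $-1$ and the others in picture $0$, is \eqref{corr} with these same insertions \cite{FMS}. Formula \eqref{loc} applies to it. Since $U_1$ has $L_0^+=\frac12$, equation \eqref{scale} holds with $L_0^+-\frac12$ whenever $1\in I$. Corners and diagrams again agree, and
\begin{equation}
\cA_N^{\rm het}=(-1)^{N-3}\langle\varphi_+|\varphi_-\rangle .\label{hetmain}
\end{equation}
This holds for all Neveu-Schwarz external states, with any number of massive or gravitational legs and for all color traces.

\section{Massive states}

\emph{Scalars.} Massive scalars were found in the HSZ action in \cite{HNZ} and reported to be absent in \cite{CJ}. Consider, in the bosonic model,
\begin{equation}
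S=\big(L_{-2}^++\tfrac32L_{-1}^+L_{-1}^+\big)e^{ik\cdot X},\qquad\sigma(k)=-1 .
\end{equation}
For $c=26$ this is a $(1,1)$ primary, so by \eqref{canon} it solves the linearized equations. It is not pure gauge. Indeed, contraction of the two $P_+$ oscillators with $\eta_{mn}-k_mk_n/k^2$ annihilates the images of $L_{-1}^\pm$, and hence \eqref{gauge}, but it does not annihilate $S$. There is a mirror solution in the minus sector.

Such modes are also visible in the linearized equations of \cite{CJ},
\begin{equation}
5\Box\phi=-R,\qquad\big[1-(\tfrac{\alpha'}{4}\Box)^2\big](R_{mn}+2\partial_m\partial_n\phi)=0 .
\end{equation}
They are solved by $\delta g_{mn}=\eta_{mn}w$ and $\delta\phi=5w$ with $\Box w=\pm4w/\alpha'$, because then $R=-25\Box w$.

Now take $U_i=S$ for some $i\leq n$, and let $C$ be the plus correlator with the bare exponential in its place. The conformal Ward identity gives
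\begin{equation}
C_+=\tfrac32\partial_i^2C+\sum_{j\neq i}\partial_j\Big(\frac{C}{z_i-z_j}\Big).
\end{equation}
Thus $\varphi_+$ is exact, and by \eqref{main} the field theory amplitude vanishes at every multiplicity. These scalars solve the field equations but decouple from physical states, which is why they are not seen in the amplitudes of \cite{CJ}.

\emph{Conventional strings.} A conventional tree amplitude depends only on the cohomology classes of its chiral correlators. For generic exponents the cohomology has dimension $(N-3)!$ \cite{AK,Miz2}. Gravitational amplitudes do not always determine the class directly. If all legs have levels $(2,0)$, there is only one available form $\varphi_-$, and \eqref{main} gives a single linear functional of $\varphi_+$.

We can supply the missing functionals, and reach all mass levels, by adding an even indefinite lattice to the minus sector. The existence proof of Section~\ref{sec:multi} and all of Section~\ref{sec:moduli} used neither the value of the central charge nor positivity of the weights. They therefore apply to this enlarged theory.

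Let the $U_i^+$ be physical states of a conventional chiral sector at arbitrary levels $\ell_i$, so that $\sigma(k_i)=1-\ell_i$. The degree of homogeneity of $\KN$ is the integer
\begin{equation}
\delta=(1-\ell_N)-\sum_{i=1}^n(1-\ell_i),
\end{equation}
and $u=\KN\,(z_2-z_1)^{-\delta}$ is scale invariant. For an ordering $\rho=(1,\rho_2,\dots,\rho_{n-1},n)$, let
\begin{equation}
\PT_\rho=\frac{d^nz/\mathrm{vol(Aff)}}{(z_{\rho_2}-z_1)(z_{\rho_3}-z_{\rho_2})\cdots(z_n-z_{\rho_{n-1}})} .
\end{equation}
Choose lattice vectors $q_i$ with $q_i^2=4-2\ell_i$, and with $q_i\cdot q_j$ equal to the exponent of $z_j-z_i$ in $(z_2-z_1)^\delta\,\PT_\rho$. Any even Gram matrix of size $n$ is realized in $\mathrm{II}_{n,n}$, so such vectors exist. Their sum satisfies
\begin{equation}
q_F^2=\sum_{i=1}^n(4-2\ell_i)+2(\delta-n+1)=4-2\ell_N .
\end{equation}
Let $U_i^-$ be the bare exponential with momentum $k_i$ and lattice charge $q_i$, and let $\langle U_N^-|$ project on the one with charge $q_F$. All of these are primaries with $L_0^-=1$. After absorbing a sign in $\langle U_N^-|$, their correlator is $\varphi_-=u^{-1}\PT_\rho$.

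The recursion \eqref{rec} remains finite, because $W_I$ has $\ell_++\ell_-=2-q_I^2/2$, where $\ell_\pm$ now count only oscillators. Call the resulting amplitude $\cA_\rho$. For generic exponents the forms $u\,\PT_\tau$ are a basis, and the biadjoint matrix $m_{\tau\rho}=\langle u\,\PT_\tau|u^{-1}\PT_\rho\rangle$ is invertible \cite{Miz1,Miz2}. Equation \eqref{main} then gives, in cohomology,
\begin{equation}
\varphi_+\simeq(-1)^{N-3}\sum_{\rho,\tau}\cA_\rho\,(m^{-1})_{\rho\tau}\;u\,\PT_\tau .\label{PT}
\end{equation}
Integrating over an ordered real region gives the open string amplitude, after the usual rescaling of $\alpha'$. Integrating a product of two such expansions over $M$ gives the closed string amplitude.

\section{Summary \& Prospects}

We have shown that the exact field equations of the bosonic chiral string reproduce its whole tree-level S-matrix, equation \eqref{main}. Their multiparticle solution is the recursion \eqref{rec}, which needs $O(3^N)$ operator products in a space of fixed finite dimension. Equations \eqref{hetrec} and \eqref{hetmain} give the heterotic counterparts, without the restriction to one massive leg of \cite{GJJS}.

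Equation \eqref{PT} establishes a field theory computation of string correlators of the kind proposed in \cite{GJJS,CJ}, for any number of states at any levels. Higher levels were approached differently in \cite{ATS}, by changing the propagator of $X$, with a conjectured four-point formula. A perturbiner for cubic open string field theory, with its infinite spectrum, appears in \cite{GJK}.

Some limits should be stated. We have given the heterotic equations in operator form only, and it would be useful to rewrite them in Riemannian variables. Ramond states and loops are not treated. The lattice theories have infinitely many fields, although only finitely many enter a given amplitude. For them we claim the explicit solution and its amplitudes, but not its uniqueness.

\end{document}
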